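\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\K{\mathbb K}
\newcommand\PP{\mathbb P}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{A short proof of the postulation theorem\\ for lines and a fat line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
   Bauer, Di Rocco, Schmitz, Szemberg and Szpond proved that a union of
   general lines and one line of multiplicity $m$ in $\PP^3$ has the expected
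   Hilbert function in all degrees $d\ge 3\binom{m+1}{3}$. We give a short
   proof by linear algebra. It uses no earlier postulation result, not even
   the theorem of Hartshorne and Hirschowitz on reduced lines. It also covers
   a larger range: all degrees for $m\le 3$, and $d\ge 6m-2$ in general.

   \medskip\noindent
   \textbf{Keywords}\enspace postulation, fat lines, maximal rank, initial terms

   \smallskip\noindent
   \textbf{Mathematics Subject Classification}\enspace 14C20, 13D40, 14N05
\end{abstract}


\section{Introduction}

   We work over an algebraically closed field $\K$ of any characteristic.
   For a closed subscheme $X\subset\PP^3$, the Hilbert function $\HF_X(d)$
   counts the conditions that $X$ imposes on forms of degree $d$. For large
   $d$ it agrees with the Hilbert polynomial $\HP_X(d)$. The postulation
   problem asks for its values in the remaining degrees.

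\begin{definition}[Bipolynomial Hilbert function, \cite{CCG10}]
   The Hilbert function of $X$ is \emph{bipolynomial} if every $d\ge1$
   satisfies
   \begin{equation}\label{eq:expected}
      \HF_X(d)=\min\left\{\binom{d+3}{3},\ \HP_X(d)\right\}.
   \end{equation}
\end{definition}

   Hartshorne and Hirschowitz \cite{HH} established this property for unions
   of general lines, by specializing lines into a smooth quadric. Proofs using
   a plane instead are given in \cite{AC} and, for $d\ge12$, in \cite{DLMSST}.
   General lines together with a fat point are treated in \cite{CCG16,Bal16},
   with one double line by Aladpoosh \cite{Ala}, and with several double lines
   by Ballico \cite{Bal21}. For general lines and one line of arbitrary
   multiplicity $m$, Bauer, Di Rocco, Schmitz, Szemberg and Szpond
   \cite{BDSSS} proved \eqref{eq:expected} for $d\ge3\binom{m+1}{3}$.
   The purpose of this note is to give a simpler proof of their theorem,
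   in the following stronger form.

\begin{mainthm}
   Let $m\ge1$ and $r\ge0$. Let $X\subset\PP^3$ be the union of $r$ general
   lines and the fat line defined by $I_L^m$, where $L$ is a line. Then
   \eqref{eq:expected} holds for all $d\ge1$ if $m\le3$, and for all
   $d\ge 6m-2$ if $m\ge4$. In particular it holds for all
   $d\ge3\binom{m+1}{3}$.
\end{mainthm}

   The proof in \cite{BDSSS} specializes lines to sundials and zig-zags and
   runs through eight different chains of specializations. It takes the
   theorems of \cite{HH} and \cite{Ala} as base cases, and it needs results on
   fat points in $\PP^1\times\PP^1$. The proof below is a single induction
   with a trivial start, and it needs none of these ingredients.

   We let \emph{all} the lines tend to $L$ along a smooth quadric containing
   $L$. After rescaling, they become parabolas in parallel planes. We impose
   these parabolas one at a time and keep only lowest terms after each step.
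   The effect of a step is then given by sums and intersections of spaces of
   polynomials in one variable, and the theorem comes down to one
   transversality statement, Lemma~\ref{lem:balanced}.

   The quadric and the passage from $d$ to $d-2$ come from \cite{HH}. Lowering
   $m$ at the same time, by putting $L$ on the quadric, is as in \cite{BDSSS}.
   Taking lowest terms is a standard Gr\"obner degeneration, and doing so
   after each new condition resembles the reduction method of Dumnicki and
   Jarnicki \cite{DJ} for fat points in the plane. In each inductive step, at
   most one parabola has its conditions divided between the quadric and the
   residual system in a nonstandard proportion, in the spirit of the
   differential Horace method \cite{AH}.


\section{Preliminaries and auxiliary results}

   Choose affine coordinates $x,y,w$ with $L=\{y=w=0\}$. For $m\ge0$ let
   $V(d,m)$ be the space of polynomials of degree at most $d$ in the ideal
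   $(y,w)^m$. This is the degree $d$ part of $I_L^m$, dehomogenized.
   Put $N=\dim V(d,m)$, so that $N=0$ if $d<m$. For $d\ge\max\{m-2,0\}$,
   counting monomials gives
   \begin{equation}\label{eq:N}
      \binom{d+3}{3}-N=\sum_{i=0}^{m-1}(i+1)(d-i+1)
      =\binom{m+1}{2}(d+1)-2\binom{m+1}{3}.
   \end{equation}
   Throughout, a prime marks the corresponding object for the pair
   $$(d',m')=(d-2,\ \max\{m-1,0\}).$$
   For $d\ge0$ we define integers $n,q,p$ by
   $$N=n(d+1)+q,\quad 0\le q\le d,\qquad
     p=\left\lceil\frac{N'}{d-1}\right\rceil,$$
   where $p=0$ if $N'=0$.

\begin{lemma}\label{lem:numbers}
   Let $d\ge m$. If $m\le2$ or $d\ge6m+2$, then $q\le2(n-p)$.
\end{lemma}

\begin{proof}
   For $d\le2$ we have $p=q=0$, except when $d=2$ and $m\le1$, where $p=q=1$
   and $n=3-m$. So let $d\ge3$, and put $k=n-p$ and $\alpha_d=(d+2)(d+3)/6$.
   Then $\alpha_d-\alpha_{d-2}=2d/3+1$, and \eqref{eq:N} gives
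   $$\frac{N}{d+1}=\alpha_d-\binom{m+1}{2}+\frac{2}{d+1}\binom{m+1}{3},\qquad
     \frac{N'}{d-1}=\alpha_{d-2}-\binom{m}{2}+\frac{2}{d-1}\binom{m}{3}.$$

   Suppose $d\ge6m+2$. The last term of the first formula is at least that of
   the second, since $(m+1)(d-1)\ge(m-2)(d+1)$. The two roundings lose less
   than $2$, so $k>2d/3-m-1$, that is, $3k\ge2d-3m-2$. Hence $6k\ge3d-2$, and
   so $2k\ge d\ge q$.

   Suppose $m\le2$. The fractional part of $\alpha_d$ is $1/3$ if
   $d\equiv2\pmod3$, and $0$ otherwise. Thus one of $\alpha_d,\alpha_{d-2}$ is
   an integer, and
   $k\ge\lfloor\alpha_d\rfloor-\lceil\alpha_{d-2}\rceil-2=\lfloor2d/3\rfloor-1$.
   If $d\not\equiv2\pmod 3$, then $q\le2\le2k$. If $d=3j+2$, then
   $q\le j+3\le4j\le2k$.
\end{proof}

   Now put $z=w-xy$. This is the equation of a smooth quadric containing $L$.
   We write polynomials in the coordinates $x,y,z$, and we denote by
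   $P_e\subset\K[x]$ the space of polynomials of degree at most $e$.

\begin{definition}[Lowest terms]
   The \emph{lowest term} of a nonzero polynomial $\sum f_{ij}(x)z^iy^j$ is
   the nonzero summand $f_{ij}(x)z^iy^j$ for which $(i,j)$ is
   lexicographically least. For a finite-dimensional space
   $S\subset\K[x,y,z]$, let $\ini(S)$ be the span of the lowest terms of its
   nonzero elements.
\end{definition}

   By Gaussian elimination, $S$ has a basis whose lowest terms form a basis of
   $\ini(S)$. In particular $\dim\ini(S)=\dim S$.

\begin{lemma}\label{lem:initial}
   The space $\ini(V(d,m))$ is the direct sum of the spaces $P_{d-2i}\,z^iy^j$
   with $i\ge0$ and $\max\{m-i,0\}\le j\le d-2i$. Consequently
   \begin{equation}\label{eq:split}
      \ini(V(d,m))=\Bigl(\bigoplus_{j=m}^{d}P_d\,y^j\Bigr)
      \oplus z\cdot\ini(V(d',m')).
   \end{equation}
\end{lemma}

\begin{proof}
   Let $F\in V(d,m)$ have lowest term $fz^iy^j$. Then $F=z^iG(x,y,w)$ with
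   $\deg G\le d-2i$, and $fy^j$ is the lowest term of $G(x,y,xy)$. So $\deg f$
   and $j$ are at most $d-2i$. Also $i+j\ge m$, because $(y,w)=(y,z)$.
   Conversely, let $i,j$ be as in the statement, let $0\le a\le d-2i$, and put
   $c=\min\{a,j\}$. Then $z^ix^{a-c}y^{j-c}w^c$ lies in $V(d,m)$ and has
   lowest term $x^az^iy^j$.
\end{proof}

\begin{definition}[Lines and parabolas]
   For $\eps\in\{0,1\}$, $\lambda\in\K$ and $\kappa=ax^2+bx+c\in P_2$, let
   $\Gamma^\eps(\lambda,\kappa)$ be the curve
   $$y=\lambda-\eps ax,\qquad z=\kappa(x).$$
   For a finite-dimensional space $S\subset\K[x,y,z]$, let $h^\eps_r(S)$ be
   the least dimension of the subspace of $S$ vanishing on $r$ curves
   $\Gamma^\eps(\lambda_s,\kappa_s)$, over all choices of the $\lambda_s$ and
   $\kappa_s$.
\end{definition}

   We call the curves $\Gamma^0$ \emph{parabolas}. The curves $\Gamma^1$ are
   lines in the original space, since on them $w=z+xy=(b+\lambda)x+c$.

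\begin{lemma}[Semicontinuity]\label{lem:semi}
   We have $h^\eps_r(S)\le h^0_r(\ini(S))$ for both values of $\eps$.
\end{lemma}

\begin{proof}
   Fix parabolas $\Gamma^0(\lambda_s,\kappa_s)$ attaining $h^0_r(\ini(S))$,
   and a basis of $S$ whose lowest terms form a basis of $\ini(S)$. Let
   $M\ge2$ be an integer exceeding the degree in $y$ of every element of $S$.
   For a basis element $F(x,y,z)$ with lowest term $fz^iy^j$, the restriction
   of $t^{-Mi-j}F$ to $\Gamma^\eps(t\lambda_s,t^M\kappa_s)$ is
   $$t^{-Mi-j}\,F\bigl(x,\ t\lambda_s-\eps t^Ma_sx,\ t^M\kappa_s\bigr),$$
   where $a_s$ is the coefficient of $x^2$ in $\kappa_s$. This is a polynomial
   in $t$ and $x$. Its value at $t=0$ is $f\kappa_s^i\lambda_s^j$, the
   restriction of $fz^iy^j$ to $\Gamma^0(\lambda_s,\kappa_s)$. The claim
   follows, because a matrix of polynomials in $t$ has at least the same rank
   for general $t$ as for $t=0$.
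\end{proof}


\section{Balanced linear series on $\PP^1\times\PP^1$}

   On the quadric $z=0$ we shall meet only linear series of the form
   $\bigoplus_j U_jy^j$, where the $U_j$ are subspaces of $P=P_d$. We record
   such a series by the sequence of the $U_j$.

\begin{definition}[Rows and cuts]
   A \emph{row} is a descending sequence $(U_j)$ of subspaces of $P$ which is
   eventually zero. Trailing zeros may be omitted. Its \emph{dimension} is
   $\sum\dim U_j$. It is \emph{balanced} if at most one entry is different
   from both $P$ and $0$. To \emph{cut} a row by a subspace $B\subset P$ means
   to replace every $U_j$ by $U_j\cap(U_{j+1}+B)$.
\end{definition}

   Cutting by $0$ deletes the first entry. On a balanced row beginning with
   $P$, cutting by $B$ has the effect
   \begin{equation}\label{eq:cut}
      (P,\dots,P,\ P,\ U)\longmapsto(P,\dots,P,\ U+B,\ U\cap B).
   \end{equation}
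   So the row stays balanced if $U$ and $B$ are \emph{transversal}, meaning
   that $U+B=P$ or $U\cap B=0$.

   The Main Theorem concerns the generic rank of a matrix whose entries are
   polynomials in the parameters of the lines, so we are free to enlarge $\K$.
   We may therefore fix monic quadratic polynomials
   $\kappa_1,\kappa_2,\ldots\in\K[x]$ whose roots, taken all together, are
   algebraically independent over the prime field. We say that a subspace of
   $\K[x]$ \emph{depends only on} some of the $\kappa_s$ if it has a basis
   with coefficients in the field generated by their roots. This property is
   preserved by sums and intersections.

   For the rest of this section let $d\ge2$ and put $C_s=\kappa_sP_{d-2}$.
   This is a subspace of codimension $2$ in $P$.

\begin{lemma}\label{lem:generic}
   If $U\subset P$ depends only on the $\kappa_i$ with $i\ne s$, then
   $\dim(U\cap C_s)=\max\{0,\dim U-2\}$. Thus $U\cap C_s=0$ if $\dim U\le2$,
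   and $U+C_s=P$ if $\dim U\ge2$.
\end{lemma}

\begin{proof}
   A nonzero polynomial does not vanish at an element that is transcendental
   over the field of its coefficients. So each of the two roots of $\kappa_s$
   in turn imposes one condition, unless the space is already zero.
\end{proof}

   The next lemma is the core of the proof. Its point is that a row becomes
   transversal to a space $B$ after enough cuts that are independent of $B$.

\begin{lemma}\label{lem:balanced}
   Let $0\le u\le v$ be integers. Let $W\subset P_{d-2}$ be a subspace
   depending only on $\kappa_1,\dots,\kappa_u$, with $\dim W\le2(v-u)$. Take a
   row $(P,\dots,P)$ of dimension greater than $2v+d+1$, and cut it
   successively by
   $$C_1,\ \dots,\ C_v,\ B=\kappa_{v+1}W.$$
   Then the row begins with $P$ before each cut and is balanced after each
   cut.
\end{lemma}

\begin{proof}
   After $s\le v$ cuts, the entries depend only on $\kappa_1,\dots,\kappa_s$.
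   By induction, using \eqref{eq:cut} and Lemma~\ref{lem:generic}, each of the
   first $v$ cuts keeps the row balanced and lowers its dimension by $2$. The
   dimension stays greater than $d+1$, so the last nonzero entry is always
   preceded by $P$. Call this entry $T_s$ after $s$ cuts. Then
   $$T_s=\begin{cases}
        T_{s-1}+C_s     & \text{if }\dim T_{s-1}\le2,\\
        T_{s-1}\cap C_s & \text{if }\dim T_{s-1}\ge3.
     \end{cases}$$
   It remains to show that $T_v$ and $B$ are transversal, and we may assume
   $B\ne0$. We prove for $s=u,\dots,v$ that
   \begin{equation}\label{eq:invariant}
      T_s+B=P\qquad\text{or}\qquad\dim(T_s\cap B)\le2(v-s).
   \end{equation}
   For $s=u$ this follows from the bound on $\dim W$. Let $u<s\le v$ and put
   $T=T_{s-1}$. Both $T$ and $B$ depend only on the $\kappa_i$ with $i\ne s$,
   so Lemma~\ref{lem:generic} applies to $T+B$ and to $T\cap B$.

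   Suppose $\dim T\le2$. Then $T\cap B\subset T\cap C_{v+1}=0$, by
   Lemma~\ref{lem:generic} with the index $v+1$. Hence $\dim(T+B)\ge2$, and so
   $T_s+B=(T+B)+C_s=P$.

   Suppose $\dim T\ge3$. If $T_s\cap B=(T\cap B)\cap C_s$ is zero, then
   \eqref{eq:invariant} holds. Otherwise it has codimension $2$ in $T\cap B$.
   As $T_s$ has codimension $2$ in $T$, we get $T_s+B=T+B$ by counting
   dimensions. So whichever alternative in \eqref{eq:invariant} held for $s-1$
   holds for $s$.

   For $s=v$, statement \eqref{eq:invariant} is the required transversality.
\end{proof}


\section{The proof of the Main Theorem}

   We prove the following statement, in which $m=0$ is allowed.

\begin{theorem}[Maximal rank]\label{thm:rank}
   Let $d,m,r\ge0$, and assume that $m\le3$ or $d\ge6m-2$. Then the elements
   of $V(d,m)$ vanishing on $r$ general lines form a space of dimension
   $\max\{0,N-r(d+1)\}$.
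\end{theorem}

   This gives the Main Theorem. Indeed, the components of $X$ are disjoint, so
   \eqref{eq:N} yields $\HP_X(d)=\binom{d+3}{3}-N+r(d+1)$ in all degrees
   concerned, including $d=0$ when $m=1$. Moreover $3\binom{m+1}{3}\ge6m-2$
   for $m\ge4$.

   Let $\pi_s(F)=F(x,1,\kappa_s(x))$ be the restriction of $F(x,y,z)$ to the
   parabola $\Gamma^0(1,\kappa_s)$. Starting from $S_0=\ini(V(d,m))$, we
   define for $s\ge1$
   $$W_s=\pi_s(S_{s-1}),\qquad S_s=\ini(S_{s-1}\cap\ker\pi_s).$$
   Thus $\dim S_s=\dim S_{s-1}-\dim W_s$. The next theorem says that the
   dimension drops as fast as possible. Its last clause is what makes the
   induction work.

\begin{theorem}\label{thm:sequence}
   Let $d,m\ge0$, and assume that $m\le3$ or $d\ge6m-2$. Then
   $W_1=\dots=W_n=P_d$. The space $W_{n+1}$ has dimension $q$ and depends only
   on $\kappa_1,\dots,\kappa_p$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
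   Choosing $\Gamma^0(1,\kappa_s)$ as one of the parabolas and applying
   Lemma~\ref{lem:semi}, we get
   $h^0_{k+1}(S_{s-1})\le h^0_k(S_{s-1}\cap\ker\pi_s)\le h^0_k(S_s)$ for all
   $k\ge0$. By Lemma~\ref{lem:semi} again and Theorem~\ref{thm:sequence},
   $$h^1_r(V(d,m))\le h^0_r(S_0)\le\dots\le h^0_0(S_r)=\dim S_r
     =\max\{0,N-r(d+1)\}.$$
   So this upper bound holds for some $r$ lines, and hence for $r$ general
   lines. The opposite inequality holds because a line imposes at most $d+1$
   conditions.
\end{proof}


\subsection{Proof of Theorem~\ref{thm:sequence}}

   We compare the sequence for $(d,m)$ with the sequence $S'_s$, $W'_s$ for
   $(d',m')$, formed with the same $\kappa_s$.

\begin{lemma}\label{lem:reduction}
   For every $s\ge0$ there is a row $R_s=(U_m,U_{m+1},\dots)$ such that
   $$S_s=\Bigl(\bigoplus_{j\ge m}U_jy^j\Bigr)\oplus zS'_s.$$
   The row $R_0$ consists of $\max\{d-m+1,0\}$ copies of $P$. For $s\ge1$, the
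   row $R_s$ is $R_{s-1}$ cut by $\kappa_sW'_s$, and $W_s$ is the sum of
   $\kappa_sW'_s$ and the first entry of $R_{s-1}$.
\end{lemma}

\begin{proof}
   The case $s=0$ is \eqref{eq:split}. Let $R_{s-1}=(U_j)$. The elements of
   $S_{s-1}$ are the polynomials $F=\sum f_jy^j+zG$ with $f_j\in U_j$ and
   $G\in S'_{s-1}$, and
   $$\pi_s(F)=\sum f_j+\kappa_s\pi_s(G).$$
   This gives $W_s$. The elements of the kernel that are divisible by $z$ form
   the space $z(S'_{s-1}\cap\ker\pi_s)$, and their lowest terms span $zS'_s$.
   A nonzero term $fy^j$ is the lowest term of an element of the kernel
   exactly when $f$ lies both in $U_j$ and in
   $\sum_{l>j}U_l+\kappa_sW'_s=U_{j+1}+\kappa_sW'_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sequence}]
   We use induction on $d$. We first show that
   \begin{equation}\label{eq:claim}
      W_1=\dots=W_p=P,\qquad S'_p=0,\qquad R_p\text{ is balanced}.
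   \end{equation}
   If $N'=0$, in particular if $d\le1$, then $p=0$ and \eqref{eq:claim} is
   trivial.

   Let $N'>0$, so that $d'\ge m'$ and $d>m$. Our assumption gives $m'\le2$ or
   $d'\ge6m'+2$. Hence both the induction hypothesis and
   Lemma~\ref{lem:numbers} apply to $(d',m')$. It follows that $S'_p=0$, and
   that the first $n'+1$ cuts in Lemma~\ref{lem:reduction} are by
   $$C_1,\ \dots,\ C_{n'},\ \kappa_{n'+1}W'_{n'+1},$$
   where $W'_{n'+1}$ depends only on $\kappa_1,\dots,\kappa_{p'}$ and has
   dimension $q'\le2(n'-p')$.

   To apply Lemma~\ref{lem:balanced} we check that $R_0$ is large enough. The
   number $N'$ is the total dimension of the summands with $i\ge1$ in
   Lemma~\ref{lem:initial}. There are at most $d/2$ such values of $i$, each
   with at most $d-m$ values of $j$, and each summand has dimension at most
   $d-1$. So $2n'\le d(d-m)$, and
   $$\dim R_0=(d+1)(d-m+1)>2n'+d+1.$$
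   By Lemma~\ref{lem:balanced} with $u=p'$ and $v=n'$, the rows
   $R_0,\dots,R_{n'}$ begin with $P$ and the rows $R_0,\dots,R_{n'+1}$ are
   balanced. Since $p\le n'+1$, this proves \eqref{eq:claim}.

   By \eqref{eq:claim}, the row $R_p$ is balanced of dimension
   $\dim S_p=(n-p)(d+1)+q$. So it consists of $n-p$ copies of $P$ followed by
   a space $U$ of dimension $q$. By construction, $U$ depends only on
   $\kappa_1,\dots,\kappa_p$. For $s>p$ we have $W'_s=0$, so $W_s$ is the
   first entry of $R_{s-1}$, and $R_s$ is obtained by deleting that entry.
   Hence $W_{p+1}=\dots=W_n=P$ and $W_{n+1}=U$.
\end{proof}

\begin{example}
   Consider quartics with a double line, so $(d,m)=(4,2)$ and $N=22$. Here
   $W'_1=W'_2=P_2$ and $W'_3=\langle\kappa_1\rangle$. The rows $R_0,\dots,R_3$
   are
   $$(P,P,P),\quad (P,P,\kappa_1P_2),\quad
     (P,P,\langle\kappa_1\kappa_2\rangle),\quad
     (P,\langle\kappa_1\kappa_2,\kappa_1\kappa_3\rangle).$$
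   So five general lines impose $5,5,5,5,2$ conditions in turn.
\end{example}


\section{Final remarks}

   For $m=0$ and $m=2$, Theorem~\ref{thm:rank} recovers the $\PP^3$ cases of
   the theorems of Hartshorne and Hirschowitz \cite{HH} and of Aladpoosh
   \cite{Ala}.

   It is conjectured in \cite{Ala} and \cite{BDSSS} that \eqref{eq:expected}
   holds for general lines and one fat line in $\PP^3$ in every degree. The
   Main Theorem confirms this for $m=3$, but for $m\ge4$ it does not settle
   the degrees $d<6m-2$. The bound on $d$ enters only through the inequality
   of Lemma~\ref{lem:numbers}. That inequality can fail in low degrees: for
   $(d,m)=(4,3)$ one has $q=3$ and $n-p=1$. The full conjecture would
   therefore need a further argument.


\end{document}
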